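\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\tR}{\widetilde{\mathsf R}}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stability criterion for cubic NLS systems in 1$d$]
{A necessary and sufficient condition for small data stability of systems of cubic nonlinear Schr\"odinger equations in one space dimension}
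\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an arbitrary gauge-invariant system of cubic nonlinear Schr\"odinger equations on the line, with small data in polynomially weighted spaces. We prove that small solutions are global and stable, up to an arbitrarily small power of $t$, if and only if the same stability holds for an explicit family of linear ordinary differential equations, one for each free classical trajectory. In that case the limit ODE gives the asymptotic profile, even when its solutions are unbounded. As an application we obtain global existence and the exact polynomial deceleration for the two fully coupled systems left open by Kita, Masaki, Segata and Uriya. We also show that the analogue of the weak null condition is not sufficient. There is a system whose limit ODE and its linearization grow only like $t^{C\eps^2}$, but which has arbitrarily small Schwartz solutions growing like $\exp(t^c)$ along a sequence of times.
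\end{abstract}

\section{Introduction}

\subsection{Cubic NLS systems and the limit ODE}
This paper concerns the behavior as $t\to\infty$ of small solutions to
\begin{equation}\label{NLS}
\cL u=N(u),\qquad u(0,x)=u_0(x),\qquad t\ge0,\ x\in\R,
\end{equation}
where $u=(u_1,\dots,u_n)$ takes values in $\C^n$, $\cL=i\pt_t+\frac12\pt_x^2$, and
\[
N_j(z)=\sum_{k,l,m=1}^n c_{jklm}\,z_k\ol{z_l}z_m,\qquad c_{jklm}\in\C .
\]
No assumption is made on the coefficients.

Free solutions decay like $t^{-1/2}$. The nonlinearity therefore acts as a potential of size $t^{-1}$ and cannot be neglected. For the single equation with a real coefficient it produces a logarithmic phase correction, as shown by Ozawa \cite{Oz} and Hayashi--Naumkin \cite{HN}. For a system one expects
\begin{equation}\label{guess}
u(t,x)\approx t^{-\frac12}e^{i\frac{x^2}{2t}-i\frac\pi4}F(t,\tfrac xt),
\end{equation}
where $F$ solves the \emph{limit ODE}
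\begin{equation}\label{ODE}
i\pt_tF=t^{-1}N(F),\qquad F(1,\xi)=W(\xi).
\end{equation}
The basic question is for which $N$ this picture is correct.

It is correct when the solutions of \eqref{ODE} are bounded. Katayama--Sakoda \cite{KaSa} proved this for systems with a coercive mass-like quantity. Masaki \cite{Ma} and Masaki--Segata--Uriya \cite{MSU3} treated systems with quartic and non-polynomial conserved quantities. Katayama and Masaki extended the theory to the \emph{bounded weak null condition} $|F(t)|\le C|F(1)|$; see the account in \cite[Section 1]{MU}.

Much less is known when $F$ is unbounded. This happens already in the family
\begin{equation}\label{family}
\left\{\begin{aligned}
\cL u_1&=3\lambda_1|u_1|^2u_1+\lambda_2(2|u_1|^2u_2+u_1^2\ol{u_2})
 +\lambda_3(2u_1|u_2|^2+\ol{u_1}u_2^2)+3\lambda_4|u_2|^2u_2,\\
\cL u_2&=3\lambda_5|u_1|^2u_1+\lambda_6(2|u_1|^2u_2+u_1^2\ol{u_2})
 +\lambda_7(2u_1|u_2|^2+\ol{u_1}u_2^2)+3\lambda_8|u_2|^2u_2
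\end{aligned}\right.
\end{equation}
with real coefficients, which was studied in \cite{MSU1,MSU2}. Logarithmically decelerated decay was found in \cite{MSU1}. Kita, Masaki, Segata and Uriya \cite{KMSU} then proved \emph{polynomial deceleration}, that is, decay like $t^{-1/2+\gamma}$ with $\gamma>0$, for
\begin{equation}\label{KMSU}
\left\{\begin{aligned}
\cL u_1&=3\lambda_1|u_1|^2u_1,\\
\cL u_2&=\lambda_6(2|u_1|^2u_2+u_1^2\ol{u_2}),
\end{aligned}\right.
\qquad(\lambda_6-\lambda_1)(\lambda_6-3\lambda_1)<0 .
\end{equation}
Their proof relies on the triangular form of \eqref{KMSU}. They singled out two fully coupled systems for which \eqref{ODE} predicts the same phenomenon and no PDE result was available:
\begin{align}
&\left\{\begin{aligned}
\cL u_1&=3|u_1|^2u_1-3(2u_1|u_2|^2+\ol{u_1}u_2^2),\\
\cL u_2&=3(2|u_1|^2u_2+u_1^2\ol{u_2})-3|u_2|^2u_2,
\end{aligned}\right.\label{open1}\\
&\left\{\begin{aligned}
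\cL u_1&=3|u_1|^2u_1-(2u_1|u_2|^2+\ol{u_1}u_2^2),\\
\cL u_2&=(2|u_1|^2u_2+u_1^2\ol{u_2})-3|u_2|^2u_2 .
\end{aligned}\right.\label{open2}
\end{align}
The first is equivalent to the integrable AKNS system. Rybalko--Shepelsky \cite{RS} found polynomial amplitude factors for its nonlocal reduction by inverse scattering. Very recently, Masaki--Segata--Uriya \cite{MSU4} proved \eqref{guess} for \eqref{open1} with exponentially decaying data, by energy estimates in analytic norms. We know of no result for \eqref{open2}, and of no general criterion that allows unbounded $F$ and polynomially decaying data.

The obstacle is that if $|F|\sim t^\gamma$, then the usual energy estimate loses a factor $\exp(Ct^{2\gamma})$. By analogy with the weak null condition for wave equations \cite{LR}, one may hope that this loss is artificial whenever the flow of \eqref{ODE} and its derivatives grow at most like small powers of $t$. We show that this is false, and we find the condition that replaces it.

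\subsection{Main results}
We first fix the notation. We write $\|\cdot\|_q$ for the $L^q$ norm, $\langle x\rangle=(1+x^2)^{1/2}$, and $\|f\|_{H^{0,m}}=\|\langle x\rangle^mf\|_2$. The unitary Fourier transform is $\mathcal Ff=\widehat f$. We use the operators
\[
M(t)=e^{\frac{ix^2}{2t}},\qquad (D(t)f)(x)=t^{-\frac12}e^{-\frac{i\pi}4}f(\tfrac xt),\qquad J=x+it\pt_x .
\]
A solution of \eqref{NLS} means the standard one in $C_tL^2_x\cap L^4_{t,\mathrm{loc}}L^\infty_x$. The differential $N'(z)$ is a real-linear map of $\C^n$.

To each line $x=a+\xi t$ we attach the \emph{ray equation}
\begin{equation}\label{ray}
i\frac{dy}{dt}=\frac{a^2}{2t^2}\,y+\frac1t\,N'\Big(F\big(t,\xi+\tfrac at\big)\Big)y,\qquad y(t)\in\C^n .
\end{equation}
We compare the following two properties of $N$, where $\ell$ and $m$ are positive integers.

\smallskip\noindent
$(\mathrm R_\ell)$\ \emph{For every $\delta>0$ there are $\eps,K>0$ with the following property. If $\|W\|_{H^\ell}\le\eps$, then $F(t,\xi)$ exists for all $t\ge1$ and $\xi\in\R$, and for all $a,\xi\in\R$ every solution of \eqref{ray} satisfies}
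\[
|y(t)|\le K\max(s,t)^\delta|y(s)|,\qquad s,t\ge1 .
\]

\noindent
$(\mathrm S_m)$\ \emph{For every $\delta>0$ there are $\eps,K>0$ with the following property. All solutions of \eqref{NLS} with $\|u_0\|_{H^{0,m}}\le\eps$ exist for $t\ge0$, and any two of them satisfy}
\[
\|u(t)-\tilde u(t)\|_2\le K\max(\langle s\rangle,\langle t\rangle)^\delta\|u(s)-\tilde u(s)\|_2,\qquad s,t\ge0 .
\]

The first property involves only ordinary differential equations, and the second does not mention them. Both become weaker as the index increases.

\begin{theo}\label{T1}
For $\ell\ge1$ and $m\ge3$,
\[
(\mathrm R_\ell)\ \Longrightarrow\ (\mathrm S_{\ell+2}),\qquad (\mathrm S_m)\ \Longrightarrow\ (\mathrm R_{m+2}).
\]
In particular, $(\mathrm S_m)$ holds for some $m$ if and only if $(\mathrm R_\ell)$ holds for some $\ell$.

Furthermore, suppose that $(\mathrm R_\ell)$ holds, put $m=\ell+2$, and fix $\delta>0$.
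\begin{enumerate}
\item[(i)] If $\eps=\|u_0\|_{H^{0,m}}$ is small enough, then $\sum_{j\le m}\|J^ju(t)\|_2\lesssim\eps\langle t\rangle^\delta$. There is $W\in H^\ell$ with $\|W\|_{H^\ell}\lesssim\eps$ and $\|W-\widehat{u_0}\|_\infty\lesssim\eps^2$ such that the solution $F$ of \eqref{ODE} satisfies
\begin{equation}\label{asymp}
\|u(t)-M(t)D(t)F(t)\|_q\lesssim\eps\,t^{-\frac32+\frac1q+\delta},\qquad t\ge1,\quad 2\le q\le\infty .
\end{equation}
\item[(ii)] If $W$ is given and $\eps=\|W\|_{H^{m+2}}$ is small enough, then there is $u_0$ with $\|u_0\|_{H^{0,m}}\lesssim\eps$ for which \eqref{asymp} holds.
\end{enumerate}
\end{theo}

\begin{rem}
For $a=0$, equation \eqref{ray} is the linearization of \eqref{ODE}. This part of $(\mathrm R_\ell)$ is the analogue of the weak null condition, and it tests only the trajectories issuing from the origin. A wave issuing from $x=a$ differs in two ways. It is detuned from the phase in \eqref{guess} by $a^2/2t^2$, and it moves across the profile.
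\end{rem}

\begin{rem}
Property $(\mathrm R_1)$ holds under the bounded weak null condition. It also holds for the triangular systems of \cite{MSU1,KMSU}; see Lemma \ref{L:tri}. For these special systems the cited papers need fewer weights than we do.
\end{rem}

The second result settles \eqref{open1} and \eqref{open2}. For $\alpha,\beta\in\C$ consider
\begin{equation}\label{pq}
\cL p=\kappa(p,q)\,p,\qquad \cL q=\ol{\kappa(p,q)}\,q,\qquad \kappa(p,q)=\alpha p\ol q+\beta\ol pq .
\end{equation}
Expanding the products shows that \eqref{open1} is \eqref{pq} with $(p,q)=(u_1+iu_2,u_1-iu_2)$ and $(\alpha,\beta)=(3,0)$. Likewise \eqref{open2} is \eqref{pq} with $(p,q)=(u_1+u_2,u_1-u_2)$ and $(\alpha,\beta)=(1,2)$.

\begin{theo}\label{T2}
The system \eqref{pq} satisfies $(\mathrm R_1)$. Fix $\delta\in(0,1)$. If $\eps=\|(p_0,q_0)\|_{H^{0,3}}$ is small enough, then the solution is global, and there is $W=(W_1,W_2)\in H^1$ such that
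\begin{align*}
p(t)&=M(t)D(t)\big[W_1t^{-i\kappa(W)}\big]+O(t^{-\frac32+\delta}),\\
q(t)&=M(t)D(t)\big[W_2t^{-i\ol{\kappa(W)}}\big]+O(t^{-\frac32+\delta})
\end{align*}
in $L^\infty$. The number $\gamma=\|\Im\kappa(W)\|_\infty$ equals $\|\Im\kappa(\widehat{p_0},\widehat{q_0})\|_\infty+O(\eps^3)$. If $\gamma>0$, then
\[
\|p(t)\|_\infty+\|q(t)\|_\infty\sim t^{-\frac12+\gamma}\qquad(t\to\infty).
\]
\end{theo}

\begin{rem}
In the original unknowns, $\Im\kappa=6\Re(u_1\ol{u_2})$ for \eqref{open1} and $\Im\kappa=2\Im(u_1\ol{u_2})$ for \eqref{open2}. Hence all small multiples of a datum in $H^{0,3}$ are polynomially decelerated, unless this quantity vanishes identically on its Fourier transform.
\end{rem}

The last result shows that the rays with $a\ne0$ cannot be ignored.

\begin{theo}\label{T3}
\textup{(i)} The system
\begin{equation}\label{bad2}
\left\{\begin{aligned}
\cL u_1&=4|u_1|^2u_1-(2|u_1|^2u_2+u_1^2\ol{u_2})-4(2u_1|u_2|^2+\ol{u_1}u_2^2),\\
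\cL u_2&=-2(2u_1|u_2|^2+\ol{u_1}u_2^2)-4|u_2|^2u_2
\end{aligned}\right.
\end{equation}
belongs to the family \eqref{family}. Every solution of its limit ODE is global and is $O((\log t)^{2/3})$. Nevertheless $(\mathrm S_m)$ fails for every $m$.

\textup{(ii)} Consider the three-component system formed by \eqref{KMSU} and
\begin{equation}\label{bad3}
\cL u_3=-(2|u_2|^2u_3+u_2^2\ol{u_3}).
\end{equation}
Its limit ODE satisfies $|F(t)|\le Ct^{C|W|^2}|W|$, and the estimate in $(\mathrm R_1)$ holds for $a=0$. Let $(u_1,u_2)$ solve \eqref{KMSU} with Schwartz data that are small in $H^{0,3}$. Suppose that $\|u_2(t)\|_\infty\gtrsim t^{-1/2+\gamma}$ for some $\gamma>0$ and all large $t$; this is the case if $u_1(0)=u_2(0)=\eps e^{-x^2/2}$ with $\eps>0$ small. Then for all $u_3(0)$ in a residual subset of $\mathcal S(\R)$,
\[
\limsup_{t\to\infty}\exp(-t^{\gamma'})\|u_3(t)\|_q=\infty\qquad\text{for all }0<\gamma'<\gamma\text{ and }q\in\{2,\infty\}.
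\]
\end{theo}

Equation \eqref{bad3} is linear in $u_3$, so $u_3(0)$ may be taken as small as we like. Thus \eqref{guess} can fail completely for small Schwartz data.

\begin{rem}
Theorem \ref{T1} characterizes global existence \emph{with stability}, not global existence alone. For \eqref{bad2} we do not claim that a solution blows up. Nor do we decide $(\mathrm R_\ell)$ for every member of \eqref{family}.
\end{rem}

The core of the proof is Proposition \ref{P:key}. It says that on a time interval $[T,T^{7/6}]$ the linearized PDE and the ray equations have comparable amplification. The idea of measuring a linearized flow by amplitude equations along rays comes from hydrodynamic stability \cite{FV,LH,Shv}. We also use the wave packet transform \cite{CF} and normal forms \cite{Sha}. Wave packets were brought into modified scattering by Ifrim--Tataru \cite{IT}. Banica--Vega \cite{BV} analyzed, frequency by frequency, the linearization of the single equation around a constant profile. The mechanism in Theorem \ref{T3} is the modulational instability \cite{BF}, driven here by the amplification that the system itself produces.

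Sections 2, 3 and 4 contain the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}, respectively.

\section{Proof of Theorem \ref{T1}}

\subsection{Reformulation}
For $t\ge1$ write $u(t)=M(t)D(t)v(\tau)$ with $\tau=\log t$. Then $J^ju=MD(i\pt_\xi)^jv$, and \eqref{NLS} becomes
\begin{equation}\label{v}
\cP v=N(v),\qquad \cP:=i\pt_\tau+\tfrac12e^{-\tau}\pt_\xi^2 .
\end{equation}
The Strichartz estimates and the inequality $\|J^jN(u)\|_2\lesssim\|u\|_\infty^2\|J^ju\|_2$ give the following standard facts (see \cite{Caz}).
\begin{itemize}
\item The map $u_0\mapsto v(0)$ is a bijection between neighborhoods of zero in $H^{0,m}$ and $H^m$, and the norms of $u_0$ and $v(0)$ are comparable.
\item $v(0)=\mathcal FM(1)u_0+O(\|u_0\|_{H^{0,m}}^3)$ in $H^m$.
\item The $L^2$ distances of two small solutions at any two times $t\in[0,1]$ are comparable.
\item $v$ stays in $H^m$ as long as $u$ exists.
\end{itemize}
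It is therefore enough to study \eqref{v} with $v(0)$ small in $H^m$. Let $\Phi_\tau$ be the flow of $i\dot A=N(A)$, so that $F(e^\tau,\xi)=\Phi_\tau(W(\xi))$.

A \emph{potential} is a family $V(\tau,\xi)$ of real-linear maps $Vy=V_1y+V_2\ol y$ of $\C^n$. We associate with it the equation
\begin{equation}\label{lin}
\cP w=Vw\quad\text{in }L^2
\end{equation}
and the ray equations
\begin{equation}\label{rayV}
i\dot y=\omega y+V(\tau,\xi-ke^{-\tau})y,\qquad \omega:=\tfrac12k^2e^{-\tau},\qquad \xi,k\in\R .
\end{equation}
For $V=N'(\Phi_\tau(W))$ and $k=-a$, \eqref{rayV} is \eqref{ray}.

The \emph{amplification} of a linear equation on an interval $I$ is the supremum of the norms of its propagators between two times of $I$, in either direction. For \eqref{rayV} we also take the supremum over $(\xi,k)$. An equation is \emph{$(K,\delta)$-tame} on $[0,\tau_*]$ if its amplification on $[0,\tau]$ is at most $Ke^{\delta\tau}$ for all $\tau\le\tau_*$. We use the following consequence of Gronwall's inequality.

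\smallskip\noindent
(G)\ \emph{Suppose that an equation has amplification $\mathsf A$ on $I$, and add to it a linear term of norm at most $\eta$, where $\mathsf A\eta|I|\le1$. Then the propagators change by at most $3\mathsf A^2\eta|I|$.}

\subsection{The linearized equation and the rays}

\begin{prop}\label{P:key}
There are $C$ and $T_0$, depending only on $n$, with the following property. Let $T\ge T_0$, let $I\subset[\log T,\frac76\log T]$ be a compact interval, and let $V$ be a $C^1$ potential with
\[
|V|+|\pt_\tau V|+|\pt_\xi V|\le T^{1/100}\quad\text{on }I\times\R .
\]
Let $\sP$ and $\sR$ be the amplifications of \eqref{lin} and \eqref{rayV} on $I$. If $\min(\sP,\sR)\le T^{1/20}$, then $C^{-1}\sR\le\sP\le C\sR$.
\end{prop}

\begin{proof}
Call $k$ \emph{low} if $|k|\le T^{2/3}$ and \emph{high} otherwise. Put $V^k=V$ for low $k$ and $V^k=V_1$ for high $k$. The \emph{reduced} ray equation is \eqref{rayV} with $V^k$ in place of $V$. Let $\tR$ be its amplification. Both $\sP$ and $\tR$ are finite, by Gronwall's inequality.

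\emph{Step 1: $\sR\sim\tR$ if one of them is at most $T^{1/10}$.}
For high $k$ let $B=V_2/(2\omega)$. Since $e^\tau k^{-2}\le T^{-1/6}$,
\begin{equation}\label{B}
|B|(1+|V|)+|(\pt_\tau+ke^{-\tau}\pt_\xi)B|\lesssim T^{-\frac16+\frac1{50}}\le T^{-\frac17}.
\end{equation}
If $y$ solves \eqref{rayV}, then $\tilde y=y+B\ol y$ satisfies, along the ray,
\[
i\dot{\tilde y}=\omega\tilde y+V_1\tilde y+(V_2-2\omega B)\ol y+i\dot B\ol y-B\ol{Vy}-V_1B\ol y .
\]
The third term on the right vanishes, and the last three are $O(T^{-1/7})|\tilde y|$. The map $y\mapsto\tilde y$ is close to the identity, so the claim follows from (G).

\emph{Step 2: transformation of \eqref{lin}.}
Let $h=T^{1/6}$, $g(\xi)=\pi^{-1/4}h^{1/2}e^{-h^2\xi^2/2}$, and
\[
\cT w(\xi,k)=(2\pi)^{-\frac12}\int g(\xi-\eta)e^{-ik\eta}w(\eta)\,d\eta .
\]
In the rest of this proof, norms of functions of $(\xi,k)$ are taken in $L^2(\R^2)$. Plancherel's theorem in $k$ gives
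\begin{gather*}
\|\cT w\|=\|w\|_2,\qquad \|\pt_\xi^j\cT w\|\lesssim h^j\|w\|_2\quad(j=1,2),\\
\|\cT(fw)-f(\xi)\cT w\|\lesssim h^{-1}\|f'\|_\infty\|w\|_2 .
\end{gather*}
Also $\cT\pt_\xi w=(\pt_\xi+ik)\cT w$.

Let $w$ solve \eqref{lin}. Put $Y=\cT w$ and $Y^*=\cT\ol w$, so that $Y^*(\xi,k)=\ol{Y(\xi,-k)}$. We write $\mathcal O$ for any function of norm $\lesssim T^{-1/7}\|w(\tau)\|_2$. With $\cD=i(\pt_\tau+ke^{-\tau}\pt_\xi)-\omega$ we obtain
\begin{align}
\cD Y&=V_1Y+V_2Y^*+\mathcal O,\label{Y}\\
\cD Y^*&=-2\omega Y^*+2ike^{-\tau}\pt_\xi Y^*-\ol{V_1}Y^*-\ol{V_2}Y+\mathcal O .\label{Ystar}
\end{align}
The second identity follows from the first by conjugation and $k\mapsto-k$. Define
\[
Z(\xi,k)=\begin{cases}\frac{1+i}2Y(\xi,k)+\frac{1-i}2Y(\xi,-k)&\text{for low }k,\\[2pt]
Y(\xi,k)+BY^*(\xi,k)&\text{for high }k.\end{cases}
\]
For low $k$ the map $(Y(k),Y(-k))\mapsto(Z(k),Z(-k))$ is unitary. Hence $\|Z\|=(1+O(T^{-1/7}))\|w\|_2$. We claim that
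\begin{equation}\label{Z}
\cD Z=V^kZ+\mathcal O .
\end{equation}
For low $k$ the transport terms are $\mathcal O$, since $|k|e^{-\tau}h\le T^{-1/6}$. Moreover $\frac{1+i}2Y^*(k)+\frac{1-i}2Y^*(-k)=\ol{Z(k)}$. So \eqref{Z} follows from \eqref{Y}. For high $k$ the term $-2\omega BY^*$ coming from \eqref{Ystar} cancels $V_2Y^*$. All other terms containing $B$ are $\mathcal O$, by \eqref{B} and $|Bk|e^{-\tau}h\le T^{-1/2+1/100}$.

Along its characteristics, $\cD Z=V^kZ$ is the reduced ray equation, and the characteristic flow preserves Lebesgue measure. So its propagator $\mathcal U(\tau,s)$ has norm at most $\tR$. Since $|I|\le\log T$, Duhamel's formula gives
\begin{equation}\label{Duh}
\|Z(\tau)-\mathcal U(\tau,s)Z(s)\|\lesssim T^{-\frac18}\,\tR\,\sP\,\|w(s)\|_2,\qquad s,\tau\in I .
\end{equation}
Thus $\sP\lesssim\tR+T^{-1/8}\tR\sP$, and $\sP\lesssim\tR$ whenever $\tR\le T^{1/10}$.

\emph{Step 3: $\tR\lesssim\sP$ if $\sP\le T^{1/20}$.}
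Assume first that $\tR\le T^{1/10}$. Let $U(\xi,k)$ be the propagator from $s$ to $\tau$ of the reduced equation on the ray that has frequency $k$ and passes through $\xi$ at time $s$. Choose $s,\tau,\xi_0,k_0$ with $|U(\xi_0,k_0)|\ge\tR/2$. Let $Q$ be an interval of length $h$ with endpoint $k_0$, all of whose points are of the same type (low or high) as $k_0$. If $k_0$ is low, replace $Q$ by $Q\cup(-Q)$. Put $\Omega=\{|\xi-\xi_0|\le h^{-1}\}\times Q$.

The rays from $\Omega$ stay within distance $3T^{-1/6}$ of the chosen one. So the potentials along them differ from the chosen one by $O(T^{-1/7})$. In the low case the values of $\omega$ differ by at most $T^{-1/6}$. In the high case the reduced equation is complex-linear, so $\omega$ contributes only a phase. By (G), $|U|\ge\tR/4$ on $\Omega$.

Let $e_1,\dots,e_{2n}$ be an orthonormal basis of $\C^n$ over $\R$. Take the solutions with $w_j(s)=\psi e_j$, where $\psi(\eta)=g(\eta-\xi_0)e^{ik_0\eta}$. Then $Z_j(s)=c(\xi,k)e_j+\mathcal O$ with a scalar function $c$ independent of $j$, and
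\[
\iint_\Omega|c|^2=\iint_\Omega|\cT\psi|^2
=\frac1{2\pi}\iint_\Omega e^{-\frac{h^2(\xi-\xi_0)^2}2-\frac{(k-k_0)^2}{2h^2}}\,d\xi\,dk\gtrsim1 .
\]
Multiplication by $c/|c|$ is orthogonal, so $\sum_j|U(ce_j)|^2\ge|c|^2|U|^2$. Hence $\|\mathcal U(\tau,s)Z_j(s)\|\gtrsim\tR$ for some $j$. Now \eqref{Duh} gives $\tR\lesssim\sP+T^{-1/8}\tR\sP$, and so $\tR\lesssim\sP$.

To remove the assumption $\tR\le T^{1/10}$, let a subinterval grow from a point to $I$. Its reduced amplification starts at $1$ and varies continuously, because $V$ is bounded and $\omega$ does not affect $|y|$. By what we have just proved, it can never reach $T^{1/10}$.

Steps 1--3 prove the proposition.
\end{proof}

\begin{cor}\label{C:tame}
Let $0<\delta\le1/100$. Let $V\in C^1$ and $\widetilde V\in C^0$ be potentials on $[0,\tau_*]\times\R$ with
\[
|V|+|\pt_\tau V|+|\pt_\xi V|\le Ke^{\tau/200},\qquad |V-\widetilde V|\le Ke^{-\tau/4}.
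\]
Consider \eqref{lin} for $V$ and \eqref{rayV} for $\widetilde V$. If one of them is $(K,\delta)$-tame, then the other is $(K',14\delta)$-tame, where $K'$ depends only on $K$, $\delta$ and $n$.
\end{cor}

\begin{proof}
Let $\sigma_j=(7/6)^j\sigma_0$ with $\sigma_0$ large. On $[\sigma_j,\sigma_{j+1}]\cap[0,\tau_*]$ we apply Proposition \ref{P:key} with $T=e^{\sigma_j}$, and we use (G) to pass between $V$ and $\widetilde V$ in \eqref{rayV}. The tame equation has amplification at most $KT^{7\delta/6}$ there. So the other has amplification at most $T^{2\delta}$. On $[0,\sigma_0]$ we use Gronwall's inequality. It remains to multiply these bounds and to note that $\sum_{\sigma_j\le\tau}\sigma_j\le7\tau$.
\end{proof}

In the rest of this section, a constant $C$ in an exponent depends only on the order of the Sobolev norms involved, and $\delta$ is small in terms of that order. Implicit constants may depend on $N$, $\delta$ and $K$, but not on $\eps$, $\tau$ or $\tau_*$.

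\begin{lem}\label{L:energy}
Let $j\ge1$ and let $v\in C([0,\tau_*];H^j)$ solve \eqref{v} with $\|v(0)\|_{H^j}\le R$. If \eqref{lin} with $V=N'(v)$ is $(K,\delta)$-tame, then
\[
\|v(\tau)\|_{H^j}\lesssim_{j,R}e^{C\delta\tau}\|v(0)\|_{H^j}.
\]
The same estimate holds for an $H^j$-valued solution of $i\pt_\tau A=N(A)$, if the ray equations for $N'(A)$ with $k=0$ are $(K,\delta)$-tame.
\end{lem}

\begin{proof}
By gauge and translation invariance, $iv$ and $\pt_\xi v$ solve \eqref{lin}. This proves the case $j=1$. For $j\ge2$, the function $\pt_\xi^jv$ solves \eqref{lin} with a source term. The source is a sum of products of three factors carrying $j$ derivatives in total and at most $j-1$ each. Put the most differentiated factor in $L^2$, and use $\|f\|_\infty^2\lesssim\|f\|_2\|f'\|_2$ for the others. This bounds the source by $\|v\|_{H^{j-1}}^{5/2}\|v\|_{H^j}^{1/2}$. So $X_j=\sup_{s\le\tau}\|v(s)\|_{H^j}$ satisfies
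\[
X_j\lesssim X_{j-1}+e^{\delta\tau}\big(\|v(0)\|_{H^j}+\tau X_{j-1}^{5/2}X_j^{1/2}\big).
\]
Young's inequality and induction give the claim. The proof for $A$ is the same.
\end{proof}

\subsection{Global bound and asymptotic behavior}\label{S:suff}
Assume $(\mathrm R_\ell)$, put $m=\ell+2$, and fix a small $\delta$. Every small $z\in\C^n$ is a value of a small $W\in H^\ell$. The case $a=0$ of $(\mathrm R_\ell)$ therefore shows that $\Phi_\tau$ is defined on a fixed ball for all $\tau\ge0$, and that its differential satisfies $|\Phi_\tau'(z)^{\pm1}|\le Ke^{\delta\tau}$ there. Each higher derivative of $\Phi_\tau$ solves the linearized ODE with a source that is polynomial in the lower ones. By induction,
\begin{equation}\label{flow}
|\Phi_\tau(z)|\lesssim e^{\delta\tau}|z|,\qquad |\pt_z^j\Phi_\tau(z)|\lesssim e^{C\delta\tau}\quad(1\le j\le m),
\end{equation}
where $\pt_z^j$ denotes real derivatives of order $j$.

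Let $\eps=\|v(0)\|_{H^m}$ be small, and suppose that
\begin{equation}\label{boot}
\|v(\tau)\|_{H^m}\le\eps^{1/2}e^{\tau/1000}\qquad\text{on }[0,\tau_*].
\end{equation}
We define $W(\tau)$ by the following ODE in $H^\ell$:
\begin{equation}\label{Wtau}
\pt_\tau W=\Phi_\tau'(W)^{-1}\big(\tfrac i2e^{-\tau}\pt_\xi^2v\big),\qquad W(0)=v(0).
\end{equation}
As long as $W$ is small in $H^\ell$, the right side is locally Lipschitz in $W$, and by \eqref{flow} its $H^\ell$ norm is $\lesssim e^{-\tau+C\delta\tau}\|v\|_{H^m}$. So $W(\tau)$ exists on $[0,\tau_*]$, and
\[
\|W(\tau)\|_{H^\ell}\lesssim\eps^{1/2},\qquad \|W(\tau)-W(\tau_*)\|_{H^\ell}\lesssim\eps^{1/2}e^{-\tau/2}.
\]
For each $\xi$, both $v$ and $\Phi_\tau(W(\tau))$ solve $\dot z=-iN(z)+\frac i2e^{-\tau}\pt_\xi^2v$ with the same initial value. Hence $v(\tau)=\Phi_\tau(W(\tau))$.

Put $V=N'(v)$ and $\widetilde V=N'(\Phi_\tau(W(\tau_*)))$. Then $|V-\widetilde V|\lesssim e^{-\tau/4}$. Since $m\ge3$, \eqref{boot} and \eqref{v} give $|V|+|\pt_\tau V|+|\pt_\xi V|\lesssim e^{\tau/200}$. The ray equations for $\widetilde V$ are $(K,\delta)$-tame by $(\mathrm R_\ell)$. By Corollary \ref{C:tame}, equation \eqref{lin} for $V$ is $(K',14\delta)$-tame. Lemma \ref{L:energy} now yields
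\begin{equation}\label{Hm}
\|v(\tau)\|_{H^m}\lesssim\eps e^{C\delta\tau}.
\end{equation}
This improves \eqref{boot} if $C\delta\le1/1000$ and $\eps$ is small. So $v$ is global, and \eqref{Hm} and the tameness of \eqref{lin} hold for all $\tau\ge0$.

Inserting \eqref{Hm} into \eqref{Wtau}, we see that $W(\tau)$ has a limit $W$ in $H^\ell$, with $\|W\|_{H^\ell}\lesssim\eps$ and $\|W(\tau)-W\|_{H^\ell}\lesssim\eps e^{-\tau+C\delta\tau}$. By \eqref{flow},
\[
\|v(\tau)-\Phi_\tau(W)\|_q\lesssim\eps e^{-\tau+C\delta\tau},\qquad 2\le q\le\infty .
\]
Since $\delta$ is arbitrary, this is \eqref{asymp}.

To compare $W$ with $\widehat{u_0}$, take $\tau_1=2\log(1/\eps)$ and consider the functions
\[
W,\quad W(\tau_1),\quad v(\tau_1),\quad \mathcal FM(e^{\tau_1})u_0,\quad \widehat{u_0}.
\]
The four successive differences are bounded in $L^\infty$ by constant multiples of $\eps e^{-\tau_1/2}$, $\eps^3e^{C\delta\tau_1}$, $\eps^3e^{C\delta\tau_1}$ and $\eps e^{-\tau_1}$. For the middle two we used Duhamel's formula for the ODE and for \eqref{v}, respectively. All four are $O(\eps^2)$. This proves (i).

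Finally we prove $(\mathrm S_m)$. Let $v,\tilde v$ be two small solutions and put $d=v-\tilde v$. Let $s,\tau\in[0,\tau_*]$ with $\tau_*=\max(s,\tau)$. With $E=e^{C\delta\tau_*}$, the amplification of \eqref{lin} and the $H^1$ norms of $v,\tilde v$ on $[0,\tau_*]$ are $\lesssim E$. We have
\[
\cP d=N'(v)d+O\big((|v|+|\tilde v|)|d|^2\big),\qquad \|d\|_\infty\lesssim E^{1/2}\|d\|_2^{1/2}.
\]
On any subinterval containing $s$ it follows that
\[
\sup\|d\|_2\lesssim E\|d(s)\|_2+E^3\sup\|d\|_2^{3/2}.
\]
If $\|d(s)\|_2\le cE^{-7}$ with $c$ small, a continuity argument gives $\|d(\tau)\|_2\lesssim E\|d(s)\|_2$. Otherwise $\|d(\tau)\|_2\lesssim E\lesssim E^8\|d(s)\|_2$. This proves $(\mathrm S_m)$.

\subsection{Necessity and the final state problem}
Assume $(\mathrm S_m)$ with $m\ge3$, and fix a small $\delta$. Call a solution $v$ \emph{admissible} if $\|v(0)\|_{H^m}<\eps$, where $\eps$ is small. We differentiate the inequality in $(\mathrm S_m)$ with respect to the data and use the density of $H^m$ in $L^2$. This shows that \eqref{lin} with $V=N'(v)$ is $(K,\delta)$-tame for every admissible $v$. By Lemma \ref{L:energy}, $v$ satisfies \eqref{Hm}. By Corollary \ref{C:tame} with $\widetilde V=V$, the ray equations for $N'(v)$ are $(K',14\delta)$-tame. None of these constants changes when $\eps$ is decreased.

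\begin{lem}\label{L:back}
Let $\eps$ be small and $\rho=\|W\|_{H^{m+2}}\le1$. Suppose that $A=\Phi_\tau(W)$ exists in $H^{m+2}$ on $[0,\tau_*]$, and that $v(\tau_*)=A(\tau_*)$ for an admissible $v$. Then on $[0,\tau_*]$ the ray equations for $N'(A)$ are $(K'',14\delta)$-tame, with $K''$ independent of $W$ and $\tau_*$, and
\begin{equation}\label{back}
\|A(\tau)\|_{H^{m+2}}\lesssim\rho e^{C\delta\tau},\qquad \|v(\tau)-A(\tau)\|_{H^m}\lesssim\rho e^{-\tau+C\delta\tau}.
\end{equation}
\end{lem}

\begin{proof}
Let $r=v-A$, so that $r(\tau_*)=0$. For each $\xi$,
\[
i\pt_\tau r=N'(v)r+O\big((|v|+|r|)|r|^2\big)-\tfrac12e^{-\tau}\pt_\xi^2v .
\]
Suppose that $|r(s)|\le\eps^{2/3}e^{-s/2}$ for $s\in[\tau,\tau_*]$. Then the last two terms are $O(\eps e^{-s+C\delta s})$. We integrate backward from $\tau_*$, using the ray equation for $N'(v)$ with $k=0$, and obtain
\begin{equation}\label{rinf}
|r(\tau)|\lesssim\eps e^{-\tau+C\delta\tau}.
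\end{equation}
This improves the assumed bound, so \eqref{rinf} holds on $[0,\tau_*]$. Hence $|N'(v)-N'(A)|\lesssim e^{-\tau/4}$. Corollary \ref{C:tame} gives the tameness of the ray equations for $N'(A)$. Lemma \ref{L:energy} then gives the first estimate in \eqref{back}.

Next we use
\[
\cP r=N(A+r)-N(A)-\tfrac12e^{-\tau}\pt_\xi^2A,
\]
and write $\cP\pt_\xi^jr=N'(v)\pt_\xi^jr+G_j$ for $0\le j\le m$. By \eqref{rinf},
\[
\|G_0\|_2\lesssim\eps e^{-\tau/2}\|r\|_2+\rho e^{-\tau+C\delta\tau}.
\]
We integrate backward with the propagator of \eqref{lin} and absorb the first term. This gives $\|r\|_2\lesssim\rho e^{-\tau+C\delta\tau}$.

For $j\ge1$, every cubic term of $G_j$ contains at least one factor $r$, and each such factor carries at most $j-1$ derivatives. We put one of them in $L^2$ and the other two factors in $L^\infty$, using $\|r\|_{H^m}+\|A\|_{H^{m+1}}\lesssim e^{C\delta\tau}$. Thus
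\[
\|G_j\|_2\lesssim e^{C\delta\tau}\|r\|_{H^{j-1}}+\rho e^{-\tau+C\delta\tau}.
\]
Backward integration and induction on $j$ complete the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T1}]
Let $\rho=\|W\|_{H^{m+2}}$ be small compared with $\eps$, and fix $\tau_*$. Let $\Theta$ be the set of $\theta\in[0,1]$ such that $\theta W$ satisfies the hypotheses of Lemma \ref{L:back}. It contains $0$. It is open, by continuous dependence for the ODE in $H^{m+2}$ and for \eqref{v} in $H^m$. It is also closed. Indeed, \eqref{back} bounds the corresponding solutions uniformly on $[0,\tau_*]$, so they converge with $\theta$ by Gronwall's inequality. Moreover \eqref{back} gives $\|v(0)\|_{H^m}\le C\rho\le\eps/2$, so the limit is admissible. Hence $1\in\Theta$. Since $\tau_*$ and $\delta$ are arbitrary, Lemma \ref{L:back} gives $(\mathrm R_{m+2})$.

It remains to prove (ii), where $(\mathrm S_m)$ holds by Section \ref{S:suff}. Let $v_{\tau_*}$ be the admissible solution just obtained. For $\tau_1<\tau_2$, \eqref{back} gives $\|v_{\tau_1}(\tau_1)-v_{\tau_2}(\tau_1)\|_2\lesssim e^{-\tau_1/2}$. By $(\mathrm S_m)$, the data $v_{\tau_*}(0)$ converge in $L^2$ as $\tau_*\to\infty$. Their limit has $H^m$ norm $\lesssim\rho$. By $(\mathrm S_m)$ again, the solutions converge in $L^2$ at every time. The estimate \eqref{back} passes to the limit and gives \eqref{asymp}.
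\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $\eps=\|W\|_{H^1}$ is small, $A=\Phi_\tau(W)$, and $C$ depends only on $N$. We first record the simple cases of $(\mathrm R_1)$. The second is needed in Section 4.

\begin{lem}\label{L:tri}
The property $(\mathrm R_1)$ holds in each of the following cases.
\begin{enumerate}
\item[(a)] $|\Phi_\tau(z)|\le C|z|$ for all $\tau\ge0$ and all $z$.
\item[(b)] $z=(z_1,z_2)\in\C^{n_1}\times\C^{n_2}$ and $N(z)=(N_1(z_1),N_2(z_1)+Q(z_1)z_2)$, where $N_1$ satisfies \textup{(a)} and $Q(z_1)$ is real-linear.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), $|N'(A)|\le C\eps^2$, so the amplification of \eqref{rayV} on $[0,\tau]$ is at most $e^{C\eps^2\tau}$. In case (b), $|A_1|\le C\eps$ and $|A_2|\le C\eps e^{C\eps^2\tau}$. The map $N'(A)$ is block triangular, with diagonal blocks $O(\eps^2)$ and off-diagonal block $O(\eps^2e^{C\eps^2\tau})$. Solving one block after the other, we get amplification at most $Ce^{C\eps^2\tau}$.
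\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The limit ODE of \eqref{pq} conserves $A_1\ol{A_2}$, and hence $\kappa(A)$. Therefore
\[
A=\big(W_1e^{-i\kappa(W)\tau},\,W_2e^{-i\ol{\kappa(W)}\tau}\big).
\]
The function $\theta(\xi)=\Im\kappa(W(\xi))$ satisfies $\|\theta\|_\infty+\|\theta'\|_1\le C\eps^2$. Fix a ray, and put
\[
\phi(\tau)=\tau\,\theta(\xi-ke^{-\tau}),\qquad \Gamma(\tau)=\operatorname{diag}(e^{\phi},e^{-\phi}).
\]
Then $|\Gamma^{-1}A|=|W|\le C\eps$ along the ray. Since $\xi-ke^{-\tau}$ is monotone in $\tau$,
\[
\sup_{[0,\tau_*]}|\phi|\le\int_0^{\tau_*}|\dot\phi|\,d\tau\le\tau_*(\|\theta\|_\infty+\|\theta'\|_1)\le C\eps^2\tau_* ,
\]
uniformly in $\xi$ and $k$. The nonlinearity satisfies $N(\Gamma z)=\Gamma N(z)$. So if $y$ solves \eqref{rayV}, then $z=\Gamma^{-1}y$ solves
\[
i\dot z=\omega z+N'(\Gamma^{-1}A)z-i\dot\phi\operatorname{diag}(1,-1)z .
\]
Thus $\big|\frac d{d\tau}|z|\big|\le(C\eps^2+|\dot\phi|)|z|$, and the amplification of \eqref{rayV} on $[0,\tau_*]$ is at most $e^{C\eps^2\tau_*}$. This is $(\mathrm R_1)$.

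Theorem \ref{T1} now gives global existence, the asymptotic formulas and the expansion of $\gamma$. If $\gamma>0$, then $|\theta|$ attains the value $\gamma$ at some point, and $W_1W_2\ne0$ there. Hence $\|A(\tau)\|_\infty\sim e^{\gamma\tau}$, which gives the decay rate.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\subsection{The two-component system}
Let $A$ solve $i\dot A=N(A)$ for \eqref{bad2}. We use the quadratic quantities of \cite{MSU1,MSU2}: let $\rho_j=|A_j|^2$ and $\mathcal R+i\mathcal I=2\ol{A_1}A_2$. A direct computation gives
\[
\dot\rho_1=-\mathcal I(\rho_1+4\mathcal R),\qquad \dot{\mathcal R}=-\mathcal I(4\rho_1+\mathcal R),\qquad \dot\rho_2=2\mathcal I\rho_2 .
\]
With $s(\tau)=\int_0^\tau\mathcal I$, there are constants $c_1,c_2,c_3$ such that
\[
\rho_1-\mathcal R=c_1e^{3s},\qquad \rho_1+\mathcal R=c_2e^{-5s},\qquad \rho_2=c_3e^{2s}.
\]
The identity $\mathcal I^2=4\rho_1\rho_2-\mathcal R^2$ becomes
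\begin{equation}\label{sdot}
\dot s^2=2c_3(c_1e^{5s}+c_2e^{-3s})-\tfrac14(c_2e^{-5s}-c_1e^{3s})^2 .
\end{equation}
The right side must be nonnegative. So $s$ is bounded above if $c_1\ne0$, and bounded below if $c_2\ne0$. If $c_1=0$, then $|\dot s|\lesssim e^{-3s/2}$, and so $e^{2s}\lesssim\langle\tau\rangle^{4/3}$. In all cases $A$ is global and $|A|=O(\tau^{2/3})$.

Now take $A(0)=\eps(1,\frac12+i)$ with any $\eps>0$. Then $c_1=0$ and $\dot s(0)>0$. By \eqref{sdot}, $e^{3s}\dot s^2$ increases to a positive limit. Hence
\[
\rho_2\sim\tau^{4/3},\qquad\rho_1\to0,\qquad\dot\rho_2/\rho_2\to0 .
\]
Write $A_2=\sqrt{\rho_2}e^{i\vartheta}$. The equation for $A_2$ gives $\dot\vartheta=(4+o(1))\rho_2$.

Let $W=A(0)\chi(\xi)$, where $\chi\in C_c^\infty$ equals $1$ on $[-1,1]$. For large $\sigma$, take the ray with $\xi=0$ and $\omega(\sigma)=4\rho_2(\sigma)$. It stays in $[-1,1]$ for $\tau\ge\sigma$. On $[\sigma,\sigma+c]$, with $c$ small, we have $\omega=(4+O(c)+o(1))\rho_2$. Note that
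\[
N'((0,1))y=\big(-4(2y_1+\ol{y_1}),\ -2(2y_1+\ol{y_1})-4(2y_2+\ol{y_2})\big).
\]
Substituting $y=e^{i\vartheta}(z_1,10z_2)$ in \eqref{rayV}, we obtain
\[
\dot z=4i\rho_2\ol z+\rho_2E,\qquad |E|\le\big(\tfrac35+O(c)+o(1)\big)|z|\le|z| .
\]
The quantity $\mathcal Q=\Im(z_1^2+z_2^2)$ therefore satisfies $\dot{\mathcal Q}\ge6\rho_2|z|^2\ge6\rho_2\mathcal Q$. Starting from $\mathcal Q=|z|^2=1$, we find that the amplification on $[\sigma,\sigma+c]$ is at least $\exp(c'\sigma^{4/3})$ for some $c'>0$ and all large $\sigma$. So $(\mathrm R_\ell)$ fails for every $\ell$. By Theorem \ref{T1}, $(\mathrm S_m)$ fails for every $m$. This proves (i).

\subsection{The limit ODE of the three-component system}
Here $|A_1|$ is constant, and $A_2$ solves a linear equation with coefficients $O(|A_1|^2)$. If $A_2\equiv0$, then $A_3$ is constant. Otherwise $A_2=|A_2|e^{i\vartheta}$ with $|\dot\vartheta|\le C|A_1|^2$, and $z=e^{-i\vartheta}A_3$ solves
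\[
i\dot z=\dot\vartheta z-|A_2|^2(2z+\ol z).
\]
The last term conserves $3(\Re z)^2+(\Im z)^2$. Hence
\[
|A_3(\tau)|\le\sqrt3\,e^{C|A_1|^2|\tau-s|}|A_3(s)|,
\]
which proves the bound on $F$. The linearized ODE is triangular. Its third diagonal block is the equation just estimated, and the first two are $O(|A_1|^2)$. The remaining entries are $O(\eps^2e^{C\eps^2\tau})$ when $|A(0)|\le\eps$. This gives the estimate in $(\mathrm R_1)$ for $a=0$.

We next check the assertion on Gaussian data. Theorem \ref{T1} applies to \eqref{KMSU} by Lemma \ref{L:tri}, and it gives $W(0)=\eps(1,1)+O(\eps^2)$. Let $\eta=3\lambda_1-2\lambda_6$ and $\mu=(\lambda_6^2-\eta^2)^{1/2}>0$. By the explicit solution of the limit ODE in \cite[Theorem 1.1 and Remark 1.2]{KMSU}, we have $|F_2|\sim t^{\mu|W_1|^2}$ at every point where
\[
W_1\ne0\quad\text{and}\quad(\mu+i\eta)W_2-i\lambda_6\tfrac{W_1^2}{|W_1|^2}\ol{W_2}\ne0 .
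\]
At $\xi=0$ the last expression has real part $\eps\mu+O(\eps^2)\ne0$. So the hypothesis on $u_2$ holds with $\gamma=\mu|W_1(0)|^2$.

\subsection{Estimates on the third component}
Let $(u_1,u_2)$ be as in (ii), and let $v=(v_1,v_2)$ be the corresponding solution of \eqref{v}. By Theorem \ref{T1},
\begin{equation}\label{bg}
\|v_1\|_\infty\lesssim1,\qquad\|v\|_{H^3}\lesssim e^{\tau/1000},\qquad\|v_2\|_\infty\gtrsim e^{\gamma\tau}\quad\text{for large }\tau .
\end{equation}
From now on constants may depend on $v$ and on the order of the norms.

Let $\mathcal H=(1-\pt_\xi^2+\xi^2)^{1/2}$ and $\|f\|_{\Sigma^j}=\|\mathcal H^jf\|_2$ for $j\in\mathbb Z$. For $j\ge0$ this norm is equivalent to $\|f\|_{H^j}+\|\xi^jf\|_2$, and these norms define the topology of $\mathcal S$. Section \ref{S:suff} and Lemma \ref{L:energy} give $\|v\|_{H^j}\lesssim e^{C\tau}$ for every $j$. We also have $|N(v)|\lesssim|v|$ and $\|[\cP,\xi^j]v\|_2\lesssim\|v\|_{\Sigma^j}$. So Gronwall's inequality and \eqref{v} give
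\begin{equation}\label{Sigma}
\|v\|_{\Sigma^j}+\|\pt_\tau v\|_{\Sigma^j}\lesssim e^{C\tau}\qquad\text{for every }j .
\end{equation}

Write $u_3=M(t)D(t)w(\log t)$. Then $w$ solves \eqref{lin} with $V_1=-2|v_2|^2$ and $V_2=-v_2^2$, and $u_3(0)\mapsto w(0)$ is a real-linear automorphism of $\mathcal S$. Let $\cE(\tau,s)$ be the propagator. Since $V_1$ is real, $\Im\int\ol w\,\tilde w\,d\xi$ is conserved for any two solutions $w,\tilde w$. Hence
\begin{equation}\label{dual}
\|\cE(s,\tau)\|_{\Sigma^{-j}\to\Sigma^{-j}}=\|\cE(\tau,s)\|_{\Sigma^j\to\Sigma^j}.
\end{equation}
Put
\[
G(\tau)=\sup_{s\le\tau}\|\cE(s,0)\|_{L^2\to L^2},\qquad G_r(\tau)=\sup_{s\le\tau}\|\cE(s,0)\|_{\Sigma^r\to L^2}.
\]
By \eqref{dual}, the $L^2$ amplification on $[0,\tau]$ is at most $G(\tau)^2$.

\begin{lem}\label{L:MI}
There is $c>0$ such that $G(\sigma+1)^2\ge\frac12\exp(c\|v_2(\sigma)\|_\infty)$ for large $\sigma$.
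\end{lem}

\begin{proof}
Let $\lambda=\|v_2(\sigma)\|_\infty$, and choose $\xi_0$ with $v_2(\sigma,\xi_0)=\lambda e^{i\vartheta}$. Let $I=[\sigma,\sigma+c/\lambda]$ with $c$ small. By \eqref{bg} and \eqref{v}, $\|\pt_\tau v_2\|_\infty\lesssim1+\|v_2\|_\infty$. So $\|v_2(\tau)-v_2(\sigma)\|_\infty\lesssim c$ on $I$. The energy inequality $\frac d{d\tau}\|w\|_2\le\|v_2\|_\infty^2\|w\|_2$ then gives
\begin{equation}\label{sharp}
\|\cE(\tau,s)\|_{L^2\to L^2}\le2e^{\lambda^2(\tau-s)},\qquad s\le\tau,\quad s,\tau\in I .
\end{equation}
Let $g$ be the Gaussian of Section 2 with $h=e^{\sigma/6}$, let $k=2\lambda e^{\sigma/2}$, and put
\[
w_{\mathrm{ap}}=e^{\lambda^2(\tau-\sigma)}e^{i(\vartheta+\pi/4)}g(\xi-\xi_0)\cos\big(k(\xi-\xi_0)\big).
\]
Then $\|w_{\mathrm{ap}}(\sigma)\|_2^2\to\frac12$ as $\sigma\to\infty$. Since $\frac12k^2e^{-\sigma}=2\lambda^2$, we have the exact identity
\[
\big(i\pt_\tau-\tfrac12k^2e^{-\sigma}\big)w_{\mathrm{ap}}=-2\lambda^2w_{\mathrm{ap}}-\lambda^2e^{2i\vartheta}\ol{w_{\mathrm{ap}}} .
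\]
We estimate the error in \eqref{lin} on $I$, in $L^2$ and relative to $e^{\lambda^2(\tau-\sigma)}$. Freezing $e^{-\tau}$ and $v_2$ at time $\sigma$ costs $O(c\lambda)$. Freezing $v_2$ at $\xi_0$ costs $O(h^{-1}\|v_2\|_{H^2}^2)=o(1)$. The derivatives falling on $g$ cost $O(e^{-\sigma}(kh+h^2))=o(1)$.

By \eqref{sharp} and Duhamel's formula, the solution with $w(\sigma)=w_{\mathrm{ap}}(\sigma)$ differs from $w_{\mathrm{ap}}$ at the end of $I$ by at most $(Cc^2+o(1))e^{c\lambda}$. For small $c$, the amplification on $I$ is therefore at least $\frac12e^{c\lambda}$.
\end{proof}

The next lemma shows that such growth is already seen by Schwartz data.

\begin{lem}\label{L:reg}
For each integer $r\ge1$ there is $C$ such that $G(\tau)\le G_r(\tau)^2+Ce^{C\tau}$.
\end{lem}

\begin{proof}
The propagator of $\cP-V_1$ is unitary on $L^2$. On $[0,\tau]$ its norm on each $\Sigma^j$ is $\lesssim e^{C\tau}$. For $j>0$ this follows from \eqref{Sigma}: commute first with derivatives, using induction, and then with $\xi^j$. For $j<0$ it follows by duality.

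Let $\Lambda=(1-\pt_\xi^2)^{-1}$. For a Schwartz solution $w$ put $w^\sharp=w+e^\tau V_2\Lambda\ol w$. We have $\cP\ol w=e^{-\tau}\pt_\xi^2\ol w-\ol{Vw}$ and $\pt_\xi^2\Lambda=\Lambda-1$. So the term $V_2\ol w$ cancels:
\begin{align*}
(\cP-V_1)w^\sharp={}&\big(V_2+i\pt_\tau(e^\tau V_2)+\tfrac12\pt_\xi^2V_2-e^\tau V_1V_2\big)\Lambda\ol w\\
&+(\pt_\xi V_2)\,\pt_\xi\Lambda\ol w-e^\tau V_2\Lambda\ol{Vw}.
\end{align*}
Each term on the right gains a derivative and has a Schwartz coefficient controlled by \eqref{Sigma}. It therefore maps $\Sigma^j$ to $\Sigma^{j+1}$ with norm $\lesssim e^{C\tau}$. This is clear for $j\ge0$, and for $j<0$ it follows by taking adjoints. The same is true of $w\mapsto w^\sharp-w$. Hence, for all $j\in\mathbb Z$ and $s\in[0,\tau]$,
\begin{equation}\label{gain}
\sup_{[0,\tau]}\|w\|_{\Sigma^{j+1}}\lesssim e^{C\tau}\Big(\|w(s)\|_{\Sigma^{j+1}}+\sup_{[0,\tau]}\|w\|_{\Sigma^j}\Big).
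\end{equation}

Write $G=G(\tau)\ge1$. Iterating \eqref{gain} for $0\le j<4r$ shows that the amplification in $\Sigma^{4r}$ is $\lesssim e^{C\tau}G^2$. By \eqref{dual}, the same holds in $\Sigma^{-4r}$. Iterating \eqref{gain} for $-4r\le j<0$ then gives
\[
\sup_{[0,\tau]}\|w\|_2\lesssim e^{C\tau}\big(\|w(0)\|_2+G^2\|w(0)\|_{\Sigma^{-4r}}\big).
\]
We split $w(0)$ by the spectral projections of $\mathcal H$ at the level $G^{1/(2r)}$. We apply the last inequality to the upper part, and the definition of $G_r$ to the lower part. This gives $G\le G^{1/2}G_r+Ce^{C\tau}$, which implies the lemma.
\end{proof}

\subsection{Completion of the proof}
Fix $\gamma'\in(0,\gamma)$. Suppose that the real-linear maps
\[
\exp(-e^{\gamma'\tau})\,\cE(\tau,0):\mathcal S\to L^2,\qquad\tau\ge0,
\]
are equicontinuous. Then $G_r(\tau)\lesssim\exp(e^{\gamma'\tau})$ for some $r$. Lemma \ref{L:reg} gives $G(\tau)\lesssim\exp(2e^{\gamma'\tau})$. This contradicts Lemma \ref{L:MI} and \eqref{bg}.

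By the Banach--Steinhaus theorem, $\exp(-t^{\gamma'})\|u_3(t)\|_2$ is therefore unbounded for a residual set of $u_3(0)\in\mathcal S$. Intersecting these sets over a sequence $\gamma'\uparrow\gamma$ proves the case $q=2$. The case $q=\infty$ follows from it, because
\[
\tfrac d{dt}\|u_3\|_2^2\le2\|u_2\|_2^2\|u_3\|_\infty^2
\]
and $\|u_2(t)\|_2$ grows at most polynomially. This proves Theorem \ref{T3}. \qed

\begin{thebibliography}{99}

\bibitem{BV} V. Banica and L. Vega, \emph{Scattering for 1D cubic NLS and singular vortex dynamics}, J. Eur. Math. Soc. \textbf{14} (2012), 209--253.

\bibitem{BF} T. B. Benjamin and J. E. Feir, \emph{The disintegration of wave trains on deep water. Part 1}, J. Fluid Mech. \textbf{27} (1967), 417--430.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CF} A. C\'ordoba and C. Fefferman, \emph{Wave packets and Fourier integral operators}, Comm. Partial Differential Equations \textbf{3} (1978), 979--1005.

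\bibitem{FV} S. Friedlander and M. M. Vishik, \emph{Instability criteria for the flow of an inviscid incompressible fluid}, Phys. Rev. Lett. \textbf{66} (1991), 2204--2206.

\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. \textbf{120} (1998), 369--389.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity \textbf{28} (2015), 2661--2675.

\bibitem{KaSa} S. Katayama and D. Sakoda, \emph{Asymptotic behavior for a class of derivative nonlinear Schr\"odinger systems}, SN Partial Differ. Equ. Appl. \textbf{1} (2020).

\bibitem{KMSU} N. Kita, S. Masaki, J. Segata and K. Uriya, \emph{Polynomial deceleration for a system of cubic nonlinear Schr\"odinger equations in one space dimension}, arXiv:2205.02651.

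\bibitem{LH} A. Lifschitz and E. Hameiri, \emph{Local stability conditions in fluid dynamics}, Phys. Fluids A \textbf{3} (1991), 2644--2651.

\bibitem{LR} H. Lindblad and I. Rodnianski, \emph{The weak null condition for Einstein's equations}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 901--906.

\bibitem{Ma} S. Masaki, \emph{Global existence and large-time behavior of solutions to cubic nonlinear Schr\"odinger systems without coercive conserved quantity}, arXiv:2412.00413.

\bibitem{MSU1} S. Masaki, J. Segata and K. Uriya, \emph{Asymptotic behavior in time of solution to system of cubic nonlinear Schr\"odinger equations in one space dimension}, arXiv:2112.06427.

\bibitem{MSU2} S. Masaki, J. Segata and K. Uriya, \emph{On asymptotic behavior of solutions to cubic nonlinear Klein--Gordon systems in one space dimension}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 517--563.

\bibitem{MSU3} S. Masaki, J. Segata and K. Uriya, \emph{Non-polynomial conserved quantities for ODE systems and its application to the long-time behavior of solutions to cubic NLS systems}, arXiv:2501.13398.

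\bibitem{MSU4} S. Masaki, J. Segata and K. Uriya, \emph{Small-data global existence and polynomial $L^2$ growth for an integrable cubic Schr\"odinger system}, arXiv:2612.12237.

\bibitem{MU} S. Masaki and K. Uriya, \emph{Modified scattering type asymptotic behavior for a quadratic nonlinear Schr\"odinger system under the mass-resonance condition in two dimensions}, arXiv:2606.02088.

\bibitem{Oz} T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. \textbf{139} (1991), 479--493.

\bibitem{RS} Ya. Rybalko and D. Shepelsky, \emph{Long-time asymptotics for the integrable nonlocal nonlinear Schr\"odinger equation}, J. Math. Phys. \textbf{60} (2019), 031504.

\bibitem{Sha} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{Shv} R. Shvydkoy, \emph{The essential spectrum of advective equations}, Comm. Math. Phys. \textbf{265} (2006), 507--545.

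\end{thebibliography}

\end{document}
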